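\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^{n-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weighted perimeters and averages of needles]
{Weighted Perimeters of Convex Curves and Surfaces:\\ Short Proofs by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Csat\'o, Giovagnoli and Roy proved that a doubly covered segment, the
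\emph{needle}, is extremal for a large class of weighted perimeters among convex
curves of given length with two orthogonal axes of symmetry. We give a one-page
proof, equality case included. The squared distance to the origin along such a
curve dominates an average of the same function along needles, and Jensen's
inequality does the rest. The method extends to all centrally symmetric convex
curves. We also give a short, self-contained proof of their theorem on existence
and nondegeneracy of extremals in $\R^n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Extremal problems for the moment of inertia $\int_\Gamma|x|^2\dd\mathcal H^1$ of
a closed plane curve go back to Hurwitz \cite{Hurwitz}. He showed that, when the
length is prescribed and the barycenter is the origin, the largest value belongs
to the circle. The smallest value becomes interesting once $\Gamma$ is required
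to be convex. Sachs \cite{Sachs}, and later Hall \cite{Hall}, found that it
belongs to the equilateral triangle. Sachs also treated centrally symmetric
convex curves. There the minimizers are the parallelograms, including the
degenerate one, a segment traversed twice. (We follow the account of Sachs' work
given in \cite{CGR}.)

In $\R^3$, Freitas, Laugesen and Liddell \cite{FLL} proved that some convex
surface of given area has least moment of inertia. For the singular weights
$|x|^{-\alpha}$, Csat\'o and Roy \cite{CR} bounded the weighted area of a convex
hypersurface in terms of its area. Recently Csat\'o, Giovagnoli and Roy
\cite{CGR} studied general radial weights and obtained two main theorems: the
existence of extremals in every dimension, and the identification of the
extremal among doubly symmetric plane curves. The purpose of this paper is to
give much shorter proofs of both, above all of the second. No result of
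\cite{CGR} or of its companion \cite{CG} is used.

A \emph{convex body} is a nonempty compact convex set. It is \emph{degenerate} if
its interior is empty.

\begin{Definition}\label{def:weight}
A \emph{weight} is a continuous function $\phi:(0,\infty)\to\R$ with
$\int_0^1|\phi(t)|t^{n-2}\dd t<\infty$. For a convex body $\Omega\subset\R^n$ put
\[
 E_\phi(\p\Omega):=\eta_\Omega\int_{\p\Omega}\phi(|x|)\dH(x),
\]
where $\eta_\Omega=2$ if $\Omega$ is degenerate and $\eta_\Omega=1$ otherwise.
For $\phi(t)=t^p$, $p>1-n$, we write $E_p$. Thus $E_0$ is the perimeter.
\end{Definition}

The first result is \cite[Theorem 1.2]{CGR}. There $\phi$ is assumed absolutely
continuous, which we shall not need.

\begin{Theorem}\label{thm:existence}
Let $n\ge2$ and $\lambda>0$, and consider the convex bodies $\Omega\subset\R^n$
with $E_0(\p\Omega)=\lambda$.
\begin{itemize}
\item[(i)] If $\phi$ is an increasing weight, $E_\phi$ attains its minimum. For
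$E_p$ with $p>\max\{0,4-n\}$, all minimizers are nondegenerate.
\item[(ii)] If $\phi$ is a decreasing weight, $E_\phi$ attains its maximum. For
$E_{-\alpha}$ with $0<\alpha<n-4$, all maximizers are nondegenerate.
\end{itemize}
Consequently, for $p\ge0$ and $0\le\alpha<n-1$ there are positive constants such
that every convex body satisfies
\begin{equation}\label{eq:constants}
 E_p(\p\Omega)\ge c_{n,p}\,E_0(\p\Omega)^{1+\frac p{n-1}},\qquad
 E_{-\alpha}(\p\Omega)\le C_{n,\alpha}\,E_0(\p\Omega)^{1-\frac\alpha{n-1}}.
\end{equation}
\end{Theorem}

For the exponent $0$ all competitors have the same energy. It must therefore be
left out of the nondegeneracy statements, as it is in \cite[Theorem 2.6]{CGR}.

We turn to the plane. A \emph{convex curve} $\Gamma$ is the boundary of a planar
convex body with more than one point. If the body is a segment, $\Gamma$ runs
through it twice, and both the length $|\Gamma|$ and integrals over $\Gamma$ count
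this multiplicity. A \emph{needle} is such a segment with midpoint at the origin.
The next statement is \cite[Theorem 1.4]{CGR}.

\begin{Theorem}\label{thm:needle}
Let $\Gamma$ be a convex curve with two orthogonal axes of symmetry through the
origin. Let $F:(0,\infty)\to\R$ be such that $f(t):=F(t^2)$ is integrable on
$(0,1)$.
\begin{itemize}
\item[(I)] If $F$ is convex and decreasing, then
\begin{equation}\label{eq:main}
 \int_\Gamma F(|x|^2)\dd\mathcal H^1(x)\le4\int_0^{|\Gamma|/4}F(t^2)\dd t.
\end{equation}
\item[(II)] If $F$ is concave and increasing, the reverse inequality holds.
\end{itemize}
Needles give equality, and no other curve does if $F$ is strictly convex in
\textup{(I)} or strictly concave in \textup{(II)}. If $f$ is concave in
\textup{(I)} or convex in \textup{(II)}, all these assertions hold wherever the
two axes meet.
\end{Theorem}

Suitable choices of $F$ show that the needle minimizes $E_p$ for $0<p\le2$ and
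maximizes the energies with weights $-\log|x|$ and $|x|^{-\alpha}$, $0<\alpha<1$.
These are \cite[Corollary 1.5 and Theorem 1.6]{CGR}.

Our method also reaches the class of curves considered by Sachs, which is not
covered in \cite{CGR}. Apart from Sachs' case of linear $F$, we have not found the
following result in the literature.

\begin{Theorem}\label{thm:central}
Theorem \ref{thm:needle} holds for every convex curve with $\Gamma=-\Gamma$.
Under the additional assumption on $f$, the center of symmetry may be any point.
\end{Theorem}

In particular, the planar case of \cite[Conjecture 1]{CGR}, that the needle
maximizes $E_{-\alpha}$, is true among curves symmetric about the origin. We do
not address the conjecture without symmetry.

We now compare the proofs. In \cite{CGR}, Theorem \ref{thm:needle} is first
established for linear $F$, by polygonal approximation and an induction on the
number of sides. General $F$ are then reached by rearranging the distance
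function and proving a majorization lemma for singular integrands. Both stages
are replaced here by the pointwise inequality \eqref{eq:average}, which follows
from two one-line integrations. The complete proof is Section \ref{sec:axes},
which can be read on its own. That majorization corresponds to averaging followed
by Jensen's inequality is a classical principle of Hardy, Littlewood and P\'olya
\cite{HLP}. Our observation is that the average can be written down explicitly
from the tangent angle. The final step, which moves the center to the origin, is
the one in \cite{CGR}.

For Theorem \ref{thm:existence}, the argument of \cite{CGR} obtains compactness
from inscribed simplices and a covering of the boundary by graphs. It takes the
continuity of $E_\phi$ from \cite{CG}, where this is proved through a layer-cake
formula and Cauchy's formula for intersections with balls. We get both properties
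from a single weighted form of Cauchy's formula. For nondegeneracy we keep the
cylinders of \cite{CGR}, but one Taylor expansion replaces the computation of
their first and second variations.

\subsection{Notation}
Monotonicity is meant in the weak sense. We write $B_r(x)$ for the open ball,
$B_r=B_r(0)$, and $\omega_m$ for the volume of the unit ball of $\R^m$. For
$u\in\Sph$, $\pi_u$ is the orthogonal projection onto $u^\perp$, and $|A|$ is the
$(n-1)$-dimensional measure of $A\subset u^\perp$. Convex bodies converge in the
Hausdorff metric. Blaschke's selection theorem \cite[Theorem 1.8.7]{Schneider}
says that a sequence of convex bodies contained in a fixed ball has a subsequence
converging to a convex body.

\section{Extremals in any dimension}

\subsection{Existence via Cauchy's formula}\label{sec:existence}

For a convex body $\Omega$, a direction $u\in\Sph$ and $y\in\pi_u\Omega$, let
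\[
 h_\Omega(u,y):=\max\{t:\ y+tu\in\Omega\},\qquad
 x_\Omega(u,y):=y+h_\Omega(u,y)\,u .
\]
Let $N$ be the outer unit normal. If $\Omega$ is degenerate, we count $\p\Omega$
once with each of the two unit normals of a hyperplane containing it. By the area
formula, every Borel function $g\ge0$ satisfies
\[
 \int_{\pi_u\Omega}g(x_\Omega(u,y))\dd y=\int_{\p\Omega}g\,(N\cdot u)^+\dH .
\]
Taking $g=1$ gives $|\pi_u\Omega|\le E_0(\p\Omega)$. Integrating in $u$ and using
$\int_{\Sph}(N\cdot u)^+\dd u=\omega_{n-1}$ gives the classical Cauchy--Crofton
formula
\begin{equation}\label{eq:cauchy}
 E_\phi(\p\Omega)=\frac1{\omega_{n-1}}\int_{\Sph}\int_{\pi_u\Omega}
 \phi\big(|x_\Omega(u,y)|\big)\dd y\dd u
\end{equation}
for $\phi\ge0$. If $\phi$ is a monotone weight and $\Omega\subset B_R$, then
$|y|\le|x_\Omega(u,y)|\le R$, so that
\begin{equation}\label{eq:dominant}
 \big|\phi\big(|x_\Omega(u,y)|\big)\big|\le|\phi(|y|)|+|\phi(R)| .
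\end{equation}
The right side is integrable on $u^\perp\cap B_R$ by Definition \ref{def:weight}.
Hence $E_\phi(\p\Omega)$ is finite and \eqref{eq:cauchy} holds for all monotone
weights.

\begin{Lemma}[Continuity]\label{lem:continuity}
If $\phi$ is a monotone weight and $\Omega_i\to\Omega$, then
$E_\phi(\p\Omega_i)\to E_\phi(\p\Omega)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:dominant} and dominated convergence, it suffices to show that for
fixed $u$ the integrands in \eqref{eq:cauchy}, extended by zero, converge for
a.e.\ $y\in u^\perp$. If $y\notin\pi_u\Omega$, then $y\notin\pi_u\Omega_i$ for
large $i$. The boundary of $\pi_u\Omega$ in $u^\perp$ is a null set.

So let $y\ne0$ be interior to $\pi_u\Omega$. By convexity, a fixed neighborhood of
$y$ lies in $\pi_u\Omega_i$ for large $i$. The functions
$h_i=h_{\Omega_i}(u,\cdot)$ are concave and uniformly bounded there, hence
uniformly Lipschitz near $y$. As $x_\Omega(u,y)$ is a limit of points of
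$\Omega_i$, this gives $\liminf h_i(y)\ge h_\Omega(u,y)$. As limits of points of
$\Omega_i$ lie in $\Omega$, also $\limsup h_i(y)\le h_\Omega(u,y)$. Thus
$x_{\Omega_i}(u,y)\to x_\Omega(u,y)\neq0$, and $\phi$ is continuous.
\end{proof}

\begin{Lemma}[Unbounded sequences]\label{lem:escape}
Let $\phi$ be a decreasing weight and $E_0(\p\Omega_i)=\lambda$. Suppose that
$z_i\in\Omega_i$, $|z_i|\to\infty$ and $z_i/|z_i|\to e$. Then
$\limsup E_\phi(\p\Omega_i)\le\lambda\phi(\rho)$ for every $\rho>0$.
\end{Lemma}

\begin{proof}
Put $\psi=(\phi-\phi(\rho))^+$ and $A_i(u)=\pi_u\Omega_i\cap B_\rho$. Since $\psi$
decreases and vanishes on $[\rho,\infty)$, formula \eqref{eq:cauchy} gives
\[
 E_\phi(\p\Omega_i)-\lambda\phi(\rho)\le\frac1{\omega_{n-1}}
 \int_{\Sph}\int_{A_i(u)}\psi(|y|)\dd y\dd u .
\]
The function $\psi(|y|)$ is integrable on $\R^{n-1}$. So the right side tends to
zero provided that $|A_i(u)|\to0$ for $u\ne\pm e$.

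For such $u$, the points $w_i=\pi_uz_i$ tend to infinity. Fix an integer $k\geq1$
and consider the $k$ sets
\[
 (1-t)A_i(u)+tw_i\subset\pi_u\Omega_i\cap B_\rho(tw_i),\qquad
 t=\tfrac1{2k},\tfrac2{2k},\dots,\tfrac k{2k}.
\]
They are disjoint once $|w_i|>4k\rho$, and each has measure at least
$2^{1-n}|A_i(u)|$. Hence $k\,2^{1-n}|A_i(u)|\le|\pi_u\Omega_i|\le\lambda$ for large
$i$, and $k$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}, existence]
Changing the sign of $\phi$ exchanges (i) and (ii), so let $\phi$ be decreasing.
We may assume it is not constant. Let $D$ be an $(n-1)$-dimensional disk centered
at the origin with $E_0(\p D)=\lambda$. Choose $\rho$ larger than its radius and
such that $\phi(\rho)<\phi(0+)$. Then $E_\phi(\p D)>\lambda\phi(\rho)$. By Lemma
\ref{lem:escape}, applied to subsequences, a maximizing sequence stays in a fixed
ball. By Blaschke's theorem a subsequence converges. By Lemma
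\ref{lem:continuity}, applied to $1$ and to $\phi$, the limit is a maximizer.
The extremal values of $E_p$ and $E_{-\alpha}$ are therefore positive and finite,
and \eqref{eq:constants} follows by scaling.
\end{proof}

\subsection{Nondegeneracy via a Taylor expansion}

In this subsection $p$ may be negative, so that $p=-\alpha$ is included. Put
$m=n-1$ and $q=m+p$. Both nondegeneracy hypotheses say that $p\neq0$ and $q>3$.
Optimizing $E_p$ at fixed perimeter amounts to optimizing the scale-invariant
quotient $Q(\Omega):=E_p(\p\Omega)/E_0(\p\Omega)^{q/m}$.

\begin{Lemma}\label{lem:cylinder}
Let $Z_h=\{x'\in\R^m:|x'|\le1\}\times[-h,h]$. If $q>2$, then as $h\searrow0$
\[
 \frac{Q(Z_h)}{Q(Z_0)}=1-\frac{pq\,(q-3)}{2(q-2)}\,h^2+o(h^2).
\]
\end{Lemma}

\begin{proof}
Adding the two bases and the lateral surface,
\begin{align*}
 \frac{E_p(\p Z_h)}{2m\omega_m}
 &=\int_0^1t^{m-1}(t^2+h^2)^{p/2}\dd t+\int_0^h(1+t^2)^{p/2}\dd t\\
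 &=\frac1q+\frac{p\,h^2}{2(q-2)}+h+o(h^2).
\end{align*}
Here we used dominated convergence: for $t,h\in(0,1)$ the quotient
$h^{-2}\big((t^2+h^2)^{p/2}-t^p\big)$ is bounded in modulus by $C(1+t^{p-2})$, and
it tends to $\frac p2t^{p-2}$. Since $E_0(\p Z_h)=2\omega_m(1+mh)$, it remains to
divide
\[
 \frac{E_p(\p Z_h)}{E_p(\p Z_0)}=1+qh+\frac{pq\,h^2}{2(q-2)}+o(h^2)
\]
by $(1+mh)^{q/m}=1+qh+\frac12pq\,h^2+o(h^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}, nondegeneracy]
Suppose that an extremal $\Omega$ lies in a hyperplane. Translating this
hyperplane orthogonally to the origin does not increase any $|x|$, so we may
assume that it contains $0$. Let $D$ be the centered disk in it with the same
measure as $\Omega$. The sets $D\setminus\Omega$ and $\Omega\setminus D$ have equal
measure, and the points of the first are closer to the origin than those of the
second. So $D$ is extremal as well. But for $q>3$ and small $h>0$, Lemma
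\ref{lem:cylinder} gives $Q(Z_h)<Q(D)$ if $p>0$, and $Q(Z_h)>Q(D)$ if $p<0$.
This is a contradiction.
\end{proof}

\section{Optimality of the needle among symmetric plane curves}

Throughout this section $\ell=|\Gamma|/4$, and $\gamma:\R\to\R^2$ is a
$4\ell$-periodic parametrization of $\Gamma$ by arc length. Let
\[
 T(s):=\dist(s,\ell+2\ell\Z).
\]
This function is even and $2\ell$-periodic, and $T(s)=\big|\ell-|s|\big|$ for
$|s|\le2\ell$. Its translates $T(s-a)$ are the distances to the origin along the
needle of length $4\ell$, one for each starting point.

\subsection{Curves with two axes of symmetry}\label{sec:axes}

\begin{Lemma}\label{lem:average}
Let $\Gamma$ be a convex curve with two orthogonal axes of symmetry through the
origin. Then, for a suitable choice of $\gamma$, there is a probability measure
$\nu$ on $[-\ell,\ell]$ such that
\begin{equation}\label{eq:average}
 |\gamma(s)|^2\ge\int T(s-a)^2\dd\nu(a)\qquad\text{for all }s\in\R.
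\end{equation}
\end{Lemma}

\begin{proof}
Take the axes of symmetry as coordinate axes. Let $\gamma=(x,y)$ cross the first
quadrant from the $y$-axis to the $x$-axis while $s\in[0,\ell]$. By convexity and
symmetry,
\[
 x(s)=\int_0^s\cos\theta(t)\dd t,\qquad y(s)=\int_s^\ell\sin\theta(t)\dd t,
\]
with $\theta:[0,\ell]\to[0,\pi/2]$ increasing. (The needles correspond to
$\theta\equiv0$ and $\theta\equiv\pi/2$.) Since $\sin^2\theta$ is increasing with
values in $[0,1]$, there is a probability measure $\mu$ on $[0,\ell]$, possibly
with atoms at the endpoints, such that for a.e.\ $t$
\[
 \mu([0,t])=\sin^2\theta(t),\qquad\mu((t,\ell])=\cos^2\theta(t).
\]
The monotonicity of $\theta$ also gives $x(t)\ge t\cos\theta(t)$ and
$y(t)\ge(\ell-t)\sin\theta(t)$. Hence, by Fubini's theorem,
\begin{align*}
 x(s)^2&=\int_0^s2x\cos\theta\dd t\ge\int_0^s2t\,\mu((t,\ell])\dd t
 =\int\min(s,a)^2\dd\mu(a),\\
 y(s)^2&=\int_s^\ell2y\sin\theta\dd t\ge\int_s^\ell2(\ell-t)\,\mu([0,t])\dd t
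 =\int\big(\ell-\max(s,a)\big)^2\dd\mu(a).
\end{align*}
The numbers $X=\min(s,a)$ and $Y=\ell-\max(s,a)$ satisfy
\[
 X+Y=\ell-|s-a|=T(s-a),\qquad|X-Y|=|\ell-s-a|=T(s+a).
\]
Adding the two estimates, we therefore find
\[
 |\gamma(s)|^2\ge\int\frac{T(s-a)^2+T(s+a)^2}2\dd\mu(a),\qquad s\in[0,\ell].
\]
Both sides are even and $2\ell$-periodic in $s$, so this holds on $\R$. Let $\nu$
be the mean of $\mu$ and its reflection about $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:needle}]
Part (II) is Part (I) for $-F$, so let $F$ be convex and decreasing. Outside a
countable set of $s$ we have $T(s-a)>0$ for $\nu$-a.e.\ $a$. For these $s$,
\eqref{eq:average} and Jensen's inequality give
\begin{equation}\label{eq:jensen}
 F(|\gamma(s)|^2)\le F\Big(\int T(s-a)^2\dd\nu(a)\Big)
 \le\int F\big(T(s-a)^2\big)\dd\nu(a).
\end{equation}
Integrate over $s\in[0,4\ell]$. Tonelli's theorem applies because $F$ is bounded
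below on bounded sets, and for every $a$
\[
 \int_0^{4\ell}F\big(T(s-a)^2\big)\dd s=4\int_0^\ell F(t^2)\dd t<\infty.
\]
This proves \eqref{eq:main} and shows that needles give equality.

\smallskip
\emph{The case of equality.} Let $F$ be strictly convex, and hence strictly
decreasing. Equality in \eqref{eq:main} forces equality throughout
\eqref{eq:jensen} for a.e.\ $s$, which means that $T(s-a)=|\gamma(s)|$ for
$\nu$-a.e.\ $a$. By Fubini's theorem there is one $a$ for which this holds for
a.e.\ $s$, and then for all $s$ by continuity. In particular $\gamma(a+\ell)=0$.
A centrally symmetric convex body with its center on the boundary is degenerate,
so $\Gamma$ is a needle.

\smallskip
\emph{Arbitrary center.} Suppose that $f$ is concave; being also decreasing, it
extends continuously to $0$. Write $\Gamma=P+\Gamma_0$ with $\Gamma_0$ centered at
the origin. For $x\in\Gamma_0$,
\[
 \frac{f(|x+P|)+f(|x-P|)}2\le f\Big(\frac{|x+P|+|x-P|}2\Big)\le f(|x|).
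\]
Integrating over $\Gamma_0=-\Gamma_0$ gives $E_f(\Gamma)\le E_f(\Gamma_0)$, and
hence \eqref{eq:main}. If $F$ is strictly convex and $\Gamma$ gives equality, then
$\Gamma_0$ is a needle and $|x+P|+|x-P|=2|x|$ on $\Gamma_0$. Taking $x=0$ yields
$P=0$.
\end{proof}

\begin{Remark}
The point $(X,Y)$ in the proof of Lemma \ref{lem:average} runs along the centered
rectangle with vertex $(a,\ell-a)$. So the lemma compares $\Gamma$ with an average
of rectangles, and each rectangle is exactly the mean of two needles. The
estimate $(\int_0^sg)^2\ge\int_0^s2tg(t)^2\dd t$ for decreasing $g\ge0$, which we
used twice, is classical.
\end{Remark}

\subsection{Centrally symmetric curves}

The proof of Theorem \ref{thm:needle} used only \eqref{eq:average} and the
symmetry $x\mapsto-x$. We now show that this symmetry alone implies
\eqref{eq:average}.

\begin{Lemma}\label{lem:central}
If $\Gamma=-\Gamma$ is a convex curve, then \eqref{eq:average} holds for some
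probability measure $\nu$ on $[-\ell,\ell]$.
\end{Lemma}

\begin{proof}
Orient $\Gamma$ counterclockwise. Then $\gamma'=v:=(\cos\theta,\sin\theta)$ a.e.,
where $\theta:\R\to\R$ is increasing and $\theta(s+2\ell)=\theta(s)+\pi$. Since
$\gamma(s-2\ell)=-\gamma(s)$,
\begin{equation}\label{eq:half}
 \gamma(s)=\frac12\int_{s-2\ell}^sv(t)\dd t .
\end{equation}
Mollifying $\theta$ preserves its two properties. The curves then defined by
\eqref{eq:half} again satisfy $\gamma'=v$ and $\gamma(s+2\ell)=-\gamma(s)$, and
they converge uniformly to the given one. Probability measures on $[-\ell,\ell]$
form a weakly compact set, so we may assume that $\theta$ is smooth.

By \eqref{eq:half}, the $2\ell$-periodic function
\[
 k(s):=-\frac{\gamma(s)\cdot\gamma''(s)}{2\ell}
 =\frac{\theta'(s)}{4\ell}\int_{s-2\ell}^s\sin\big(\theta(s)-\theta(t)\big)\dd t
\]
is nonnegative. In the sense of distributions,
\[
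 (|\gamma|^2)''=2-4\ell k,\qquad(T^2)''=2-4\ell\sum_{j\in\Z}\delta_{2\ell j}.
\]
Integrating the first identity over a period shows that $\dd\nu=k(a)\dd a$ is a
probability measure on $[-\ell,\ell]$. The difference of the two sides of
\eqref{eq:average} is then periodic with zero second derivative, hence constant.
As $\int_0^{2\ell}T^2=2\ell^3/3$, the constant is nonnegative if and only if
\begin{equation}\label{eq:sachs}
 \int_0^{2\ell}|\gamma(s)|^2\dd s\ge\frac{2\ell^3}3 .
\end{equation}

This is the inequality of Sachs, which we prove as follows. For $s\in[0,2\ell]$,
\eqref{eq:half} reads $2\gamma(s)=\int_0^{2\ell}\sgn(s-t)\,v(t)\dd t$. Square,
integrate in $s$, and sort the three variables. Writing $v_i=v(t_i)$, we get
\[
 4\int_0^{2\ell}|\gamma|^2\dd s=2\iiint_{0<t_1<t_2<t_3<2\ell}
 (v_1\cdot v_2+v_2\cdot v_3-v_1\cdot v_3)\dd t_1\dd t_2\dd t_3 .
\]
The angles $\xi=\theta(t_2)-\theta(t_1)$ and $\zeta=\theta(t_3)-\theta(t_2)$ are
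nonnegative, with $\xi+\zeta\le\pi$. So the integrand is
\[
 \cos\xi+\cos\zeta-\cos(\xi+\zeta)
 =1+4\sin\frac\xi2\,\sin\frac\zeta2\,\cos\frac{\xi+\zeta}2\ge1 .
\]
The domain of integration has volume $(2\ell)^3/6$, and \eqref{eq:sachs} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:central}]
Repeat the proof of Theorem \ref{thm:needle} with Lemma \ref{lem:central} in place
of Lemma \ref{lem:average}.
\end{proof}

\begin{Remark}
The sign of $k$ expresses the concavity of $|\gamma(s)|^2-s^2$, a property
familiar from quasigeodesics in Alexandrov geometry. Triples of ordered tangent
directions occur, in other inequalities, in \cite[Section 3.2]{CGR} and in Shen's
work \cite{Shen} on mean distances along convex curves.
\end{Remark}

\end{document}
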